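\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\begin{center}
{\LARGE Existence and location of the vortex freezing line in three
dimensional superconductors with magnetic screening}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Abstract}: We prove that the three-dimensional Ginzburg-Landau theory in
the lowest Landau level has a freezing transition for every finite
$\kappa>1/\sqrt2$, when the induction does not fluctuate but responds to the
average supercurrent. The constant in the Herbut-Te\v sanovi\'c transition line
obeys $0\le c\le1.62+2.77\kappa$. For $\kappa$ near $1/\sqrt2$ and an induction
with the period of the Abrikosov lattice, we prove that there is a first order
transition, and find asymptotically exact expressions for its position and for
the jump in magnetization. No approximation is made for the fluctuations
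within the Landau level.

\bigskip

The vortex lattice in clean YBCO melts with a latent heat \cite{Sch}, although
the mean-field transition at $H_{c2}(T)$ is continuous. The renormalization
group near six dimensions suggests that fluctuations change the order
\cite{BNT}. In three dimensions (3D), Herbut and Te\v sanovi\'c \cite{HT} used
the lowest Landau level (LLL) theory to obtain the transition line
\begin{equation}
t+h+\left(\frac{2c\kappa^2\xi_{ab}^2(0)}{\Lambda_T\xi_c(0)}\right)^{2/3}
(th)^{2/3}=1. \label{line}
\end{equation}
Here $t=T/T_{c0}$, $h$ is the field in units of $H_{c2}(0)$, and
$\Lambda_T=\phi_0^2/16\pi^2T_{c0}$. If a transition exists, scaling dictates
this form, so the problem is to establish the transition and to find $c$. An
ansatz combining two-dimensional melting with a Hartree correlation length gave
$c=3.24$ \cite{HT}. The best analytical estimate, due to Li and Rosenstein
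\cite{LR}, compares a Borel-Pad\'e liquid with a two-loop solid. It gives
$c=|a_T|^{3/2}/8=3.66$ from their $a_T=-9.5$. Simulations show a first order
transition \cite{SS,HM}, but its interpretation as freezing has been disputed
\cite{Moore}. None of these estimates has a controlled error, and we know of
no proof that the 3D system freezes at any positive temperature.

In this paper we obtain such a proof by keeping the diamagnetic response of the
superconductor. As in ref.~\cite{HT} the magnetic field does not fluctuate, but
its profile now minimizes the free energy. This idea underlies the
``substrate model'' of Dodgson, Koshelev, Geshkenbein and Blatter \cite{DKGB},
who treated London pancake vortices without Josephson coupling in a
self-consistent approximation. We show that in the LLL, with the full coupling
along the field, it leads to rigorous results. We first bound $c$ for all
$\kappa$, and then determine the first order line near $\kappa=1/\sqrt2$.

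Consider an anisotropic superconductor with the induction
$H_{c2}(0)[h+wb(\vec r)]$ along $z$, where $\vec r=(x,y)$ and
$w=(2\kappa^2\xi_{ab}^2(0)th/\Lambda_T\xi_c(0))^{2/3}$. To leading order in
$w/h$, the field $b$ shifts the LLL energy locally. Measure $\vec r$ in magnetic
lengths, $z$ in units of $\xi_c(0)/\sqrt w$, and $|\psi|^2$ in units of $w/2$
times its Ginzburg-Landau value at $t=h=0$. With $\int\equiv\int d^2r/2\pi$,
the action is
\begin{equation}
S=\int dz\int\Big[|\partial_z\psi|^2+(g+b)|\psi|^2+\frac14|\psi|^4
+\frac{b^2}{\sigma}\Big], \label{S}
\end{equation}
where $g=(t+h-1)/w$, $\sigma=1/2\kappa^2<1$, and $\psi$ lies in the LLL.
Eq.~\ref{line} reads $g=-c^{2/3}$, and the model of ref.~\cite{HT} is $b=0$.
Taking $b$ independent of $z$ is appropriate at large anisotropy, when the
range of the magnetic interaction along the field, about one magnetic length,
far exceeds the correlation length $\xi_\parallel$. We adopt eq.~\ref{S} as the
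definition of the model.

Let the sample be infinitely long, and let its cross section be a torus of
$N=M\times M$ cells of the triangular lattice, with one flux quantum per cell.
A bar denotes the spatial average $N^{-1}\int$. The LLL projector $P$ has the
diagonal $P(\vec r,\vec r)=1$, up to a correction exponentially small in $N$
which we omit. We write $\varphi$ for the Abrikosov solution with
$\overline{|\varphi|^2}=1$, so that
$\overline{|\varphi|^4}=\beta_A=\sum_Ge^{-G^2/2}=1.1596$, the sum being over the
reciprocal lattice. The letter $C$ denotes constants independent of $N$, $g$
and $\kappa$.

The transfer operator along $z$ gives the free energy per vortex and unit
length as $f=\min_b N^{-1}(E[b]+\int b^2/\sigma)$. Here $E[b]$ is the lowest
eigenvalue of
\[
-\sum_{j=1}^N\frac{\partial^2}{\partial\psi_j\partial\psi_j^*}
+\int\Big[(g+b)|\psi|^2+\frac14|\psi|^4\Big],
\]
and $\psi_j$ are the components of $\psi$ in an orthonormal basis. The ground
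state $\Psi$ is unique and positive, and thermal averages at a given $z$ are
averages with the weight $\Psi^2$. Define
\begin{gather*}
u=|\psi|^2,\qquad \rho=\langle u\rangle,\qquad \zeta=u-\rho,\qquad n=\bar\rho,\\
m^2=\overline{(\rho-n)^2},\qquad v=\overline{\langle\zeta^2\rangle},\qquad
K=N^{-1}\sum_j\|\partial\Psi/\partial\psi_j^*\|^2 .
\end{gather*}
The order parameter of freezing is $m$, the static modulation of the Cooper
pair density. At fixed mean induction $B$ we have $h=B/H_{c2}(0)$ and
$\bar b=0$, and the minimum has $b=-\sigma(\rho-n)/2$. At fixed applied field
$H$ we have $h=H/H_{c2}(0)$ and $b=-\sigma\rho/2$. With $\epsilon=1-\sigma$,
the two free energies are
\begin{align}
f_B&=\min_\Psi\Big[K+\frac v4+gn+\frac{n^2+\epsilon m^2}{4}\Big],\label{fB}\\
f_H&=\min_\Psi\Big[K+\frac v4+gn+\frac{\epsilon}{4}\,\overline{\rho^2}\Big].
\label{fH}
\end{align}
We begin at fixed $B$, with no restriction on the shape of $b$.

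The state is uniform for $g\ge0$. To see this, discretize $z$ and let $\mu$ and
$\mu'$ be the Gibbs measures without and with $b$. We use the transport
inequality of Bobkov and Ledoux \cite{BL}: the relative entropy of $\mu'$ with
respect to $\mu\propto e^{-S}$ is at least the smallest mean of
$S(\psi')-S(\psi)-\nabla S(\psi)\cdot(\psi'-\psi)$ over joint distributions
with marginals $\mu$ and $\mu'$. For $g\ge0$ the quadratic terms contribute a
nonnegative amount. The quartic term contributes the integral of
\[
\tfrac14(|\psi'|^2-|\psi|^2)^2+\tfrac12|\psi|^2|\psi'-\psi|^2 .
\]
The relative entropy per unit length is therefore at least
$\frac14\int(\rho-\rho_0)^2$, where $\rho_0$ is the density at $b=0$. The free
energy difference is this entropy plus $\int b\rho$. Completing the square and
removing the discretization gives
\begin{equation}
E[b]\ge E[0]+\int b\rho_0-\int b^2 .
\end{equation}
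Magnetic translations act irreducibly on the LLL, so
$\rho_0\propto P(\vec r,\vec r)$ is uniform. Since $\bar b=0$ and $\sigma<1$,
the minimizing $b$ tends to zero. Thus $m\to0$ as $N\to\infty$.

To prove order at low temperature we confront a bound on the density
fluctuations with a sum rule. This is the strategy of infrared bounds for
quantum magnets \cite{DLS}, but here the bound follows from stability with
respect to $b$. Add to the minimizing $b$ a small multiple of a real function
$\alpha$ with $\bar\alpha=0$, and let $F=\int\alpha u$. Second order
perturbation theory and the $f$-sum rule give
\[
\sum_{j>0}\frac{|F_{j0}|^2}{E_j-E_0}\le\frac1\sigma\int\alpha^2,\qquad
\sum_{j>0}(E_j-E_0)|F_{j0}|^2=\langle\|P\alpha\psi\|^2\rangle ,
\]
where $j$ now labels the excited states. The variance of $F$ is at most the
geometric mean of these two sums. Take $\alpha=\cos\vec k\cdot\vec r$ and
$\sin\vec k\cdot\vec r$, and recall that $Pe^{i\vec k\cdot\vec r}P$ is
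$e^{-k^2/4}$ times a unitary operator. The Schwarz inequality then yields, for
$u_k=\overline{ue^{-i\vec k\cdot\vec r}}$ and $k\ne0$,
\begin{equation}
\langle|u_k|^2\rangle\le|\rho_k|^2+\frac1N\sqrt{\frac n\sigma}\,e^{-k^2/4}.
\label{IR}
\end{equation}

The sum rule expresses the vanishing of odd Haldane pseudopotentials
\cite{Hal}. For every LLL function, with $L_j$ the Laguerre polynomials,
\begin{equation}
\sum_kL_j(k^2)|u_k|^2=0\qquad(j\ \text{odd}). \label{sum}
\end{equation}
Indeed, the sum is $L_j(-\nabla_d^2)$ applied at $d=0$ to
$u(\vec r+\vec d/2)u(\vec r-\vec d/2)$ and averaged over $\vec r$. This product
is $e^{-d^2/4}$ times the squared modulus of an even entire function of
$d_x+id_y$. Only its rotationally invariant terms $d^{2a}e^{-d^2/4}$ contribute,
and they have even $a$. Their Fourier transforms are proportional to
$L_a(k^2)e^{-k^2}$, so eq.~\ref{sum} follows from orthogonality.

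As in linear programming bounds for packings \cite{CE}, we choose a combination
with a convenient sign:
\[
p(s)=\frac{L_3(s)-7L_1(s)}6=\frac{(s+3)(12s-s^2-12)}{36},\qquad s=k^2 .
\]
It has $p(0)=-1$ and is positive only between $s_\pm=6\pm2\sqrt6$, where its
maximum is $p(3+\sqrt{17})<6.4$. Since $\langle u_0^2\rangle\ge n^2$,
\begin{equation}
n^2\le\sum_{s_-<k^2<s_+}p(k^2)\langle|u_k|^2\rangle . \label{ring}
\end{equation}
For large $N$ we have $N^{-1}\sum_k\to\frac12\int ds$, and
\[
\frac12\int_{s_-}^{s_+}p(s)e^{-s/4}ds
=\Big[\Big(\frac{28s}{3}-8\Big)e^{-s/4}\Big]_{s_-}^{s_+}<4.42 .
\]
Inserting eq.~\ref{IR} into eq.~\ref{ring} therefore gives
\begin{equation}
6.4\,m^2\ge n^2-4.42\sqrt{n/\sigma}. \label{order}
\end{equation}
Only wave vectors in the ring enter, so this modulation is on the scale of the
vortex spacing.

It remains to bound $n$ from below for $g<0$. Stationarity of eq.~\ref{fB}
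under a rescaling of $\psi$ gives $f_B=\frac32K+\frac12gn$, and hence
$|g|n\ge-2f_B$. For a trial state let $\psi$ be $\sqrt{n'-\nu}\,\varphi$ plus
independent complex Gaussians of variance $\nu$ in each mode. It has
$K=1/4\nu$, $v\le2n'\nu$ and $m^2\le(\beta_A-1)n'^2$. The choice
$\nu=(2n')^{-1/2}$ shows that
\begin{equation}
f_B\le\sqrt{n'/2}+gn'+\beta_An'^2/4\qquad\text{for all }n'\ge2^{-1/3}.
\label{trial}
\end{equation}
For $g\le-1$ put $n'=2|g|/\beta_A$. Then
$n\ge(2|g|/\beta_A)(1-\sqrt{\beta_A}\,|g|^{-3/2})$, and Bernoulli's inequality
gives
\begin{equation}
n^{3/2}\ge2.26\,(|g|^{3/2}-1.62). \label{n}
\end{equation}
By eqs.~\ref{order} and \ref{n}, whenever $|g|^{3/2}>1.62+2.77\kappa$ and $N$
is large,
\begin{equation}
\frac{m^2}{n^2}\ge0.156\left(1-\frac{2.77\kappa}{|g|^{3/2}-1.62}\right)>0.
\label{DW}
\end{equation}

The order parameter thus vanishes identically at high temperature and is
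positive at low temperature. Define $c(\kappa)$ as the largest number such that
$m\to0$ for all $g>-c^{2/3}$. We have proved our first result: {\em for every
finite $\kappa>1/\sqrt2$ the model \ref{S} has a freezing transition, which at
fixed $B$ lies on the line \ref{line} with}
\begin{equation}
0\le c(\kappa)\le1.62+2.77\kappa . \label{main1}
\end{equation}
The function $c(\kappa)$ is nondecreasing, because $\sigma$ enters eq.~\ref{fB}
only through $-\sigma m^2/4$.

The growth with $\kappa$ can be reduced by using the recent solution of
Abrikosov's minimization problem \cite{DFS,Cheng}. Cheng derives from the
Gaussian certificate of ref.~\cite{OAI} a remainder estimate (Theorem 4.1 and
Proposition 4.3 of ref.~\cite{Cheng}) which implies, for every LLL function on
any magnetic torus,
\begin{equation}
\sum_{s_-<k^2<s_+}(k^2-G_1^2)^2|u_k|^2\le C\,(\overline{u^2}-\beta_A\bar u^2),
\qquad G_1^2=4\pi/\sqrt3 . \label{stab}
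\end{equation}
Suppose that $|g|^{3/2}>2$ and that $m\to0$ along some sequence of $N$. By
eq.~\ref{trial} with $n'=n$, the mean of the last bracket is at most
$2\sqrt{2n}+o(1)$. In eq.~\ref{ring} use eq.~\ref{IR} where
$|k^2-G_1^2|<\delta$, and eq.~\ref{stab} elsewhere. This gives
$n^{3/2}\le C(\kappa\delta+\delta^{-2})$. With $\delta=\kappa^{-1/3}$ and
eq.~\ref{n},
\begin{equation}
c(\kappa)\le C\kappa^{2/3}. \label{large}
\end{equation}
Nothing else in the paper depends on eq.~\ref{stab}.

We now turn to the order of the transition, at fixed $H$ and small $\epsilon$.
Screening then almost cancels the quartic energy of the average density, while
leaving that of the fluctuations intact. We will show that the fluctuations
cost a free energy proportional to $\sqrt n$. As in the mechanism of Halperin,
Lubensky and Ma \cite{HLM}, a nonanalytic term forces a jump.

For any vector field $Y_j(\psi)$, expanding
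$\sum_j\|\partial\Psi/\partial\psi_j^*+Y_j\Psi\|^2\ge0$ and integrating by
parts gives
\begin{equation}
NK\ge\langle{\rm Re\,div}\,Y-\|Y\|^2\rangle,\qquad
{\rm div}\,Y=\sum_j\partial Y_j/\partial\psi_j . \label{unc}
\end{equation}
First take $Y=P\eta\psi$ with $\eta=\zeta/(2\sqrt{\max(u,\rho)})$. Then
$\|Y\|^2\le\int u\eta^2$ and ${\rm div}\,Y=\int\partial_u(u\eta)$, and
\[
\partial_u(u\eta)-u\eta^2+\frac{\zeta^2}4=
\begin{cases}
(3u-\rho)/4\sqrt u, & u>\rho,\\
\frac12\sqrt\rho-|\zeta|/\sqrt\rho+|\zeta|^3/4\rho, & u<\rho .
\end{cases}
\]
Both expressions are at least $\frac12\sqrt\rho-1$. For the second, use
$|\zeta|\le\rho$ if $\rho\le1$, and $a-a^3/4<1$ with $a=|\zeta|/\sqrt\rho$ if
$\rho>1$. Hence every state obeys
\begin{equation}
K+v/4\ge\tfrac12\overline{\sqrt\rho}-1 . \label{rough}
\end{equation}

To find the exact coefficient we restrict $b$ to have the periods of the
triangular lattice, as was assumed for the solid in ref.~\cite{HT}. Uniform $b$
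is included, and the fluctuating field $\psi$ remains unrestricted. The ground
state is invariant under magnetic lattice translations, so
\[
\langle\psi(\vec r)\psi^*(\vec r\,')\rangle
=n\sum_qa_q\varphi_q(\vec r)\varphi_q^*(\vec r\,'),\qquad
a_q\ge0,\quad\sum_qa_q=1,
\]
where the $N$ Bloch states $\varphi_q$ are magnetic translates of $\varphi$. In
particular $|\rho_G|\le ne^{-G^2/4}$ and $\overline{\rho^2}\le\beta_An^2$.

Let $R$ be the real-linear operator
$\chi\mapsto P[\varphi\,{\rm Re}(\varphi^*\chi)]$ on the LLL. Its $2N$
eigenvalues are $(\beta_q\pm|\gamma_q|)/2$, in terms of Eilenberger's functions
\cite{Eil} $\beta_q=\overline{|\varphi\varphi_q|^2}$ and
$\gamma_q=\overline{\varphi^{*2}\varphi_q\varphi_{-q}}$. Define
\begin{equation}
A=\lim_{N\to\infty}\frac{{\rm tr}\sqrt R}{2N}
=\frac12\left[\Big(\beta_q+\sqrt{\beta_q^2-|\gamma_q|^2}\Big)^{1/2}\right]_{BZ},
\label{A}
\end{equation}
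where the bracket is the Brillouin zone average. The Fourier series of
$\beta_q$ gives $[\beta_q]_{BZ}=1$ and
$[\beta_q^2]_{BZ}=\sum_Ge^{-G^2}=1.0042$. Also $[|\gamma_q|^2]_{BZ}=\beta_A/2$,
because $2P(\vec r,\vec r\,')^2$ reproduces $\varphi^2$. The inequality
$({\rm tr}\sqrt R)^2\ge({\rm tr}R)^3/{\rm tr}R^2$ and Jensen's inequality then
give $0.561<A<0.643$.

Consider any sequence of these periodic ground states with $N\to\infty$,
$n\to\infty$ and $v=O(\sqrt n)$. We claim that
\begin{equation}
\overline{\rho^2}=(\beta_A-o(1))n^2,\qquad K+v/4\ge(A-o(1))\sqrt n .
\label{sharp}
\end{equation}
Let $nD(\vec r,\vec r\,')$ be the deviation of
$\psi(\vec r)\psi^*(\vec r\,')$ from its mean. Periodicity and the mean value
inequality for entire functions give $\langle u(\vec r)^2\rangle\le Cn^2$, so
$\langle|D|^2\rangle\le C$. For any random variables $X$ with
$\langle|X|^2\rangle=1$, the functions $e^{(r^2+r'^2)/4}\langle XD\rangle$ are
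locally bounded and, in the symmetric gauge, entire in $x+iy$ and $x'-iy'$.
Since $v/n^2\to0$, each of their limits vanishes on $\vec r=\vec r\,'$, and
hence identically. By Montel's theorem they tend to zero locally uniformly,
together with their derivatives. As $X$ is arbitrary and the state periodic,
$\langle|D|^2\rangle\to0$ uniformly at bounded separations, and
$\langle|\nabla\zeta|^2\rangle=o(n^2)$.

Now average eq.~\ref{sum} with $j=1$ and subtract it from the same identity for
$\sqrt n\,\varphi$:
\[
\sum_{G\ne0}(G^2-1)\big(n^2e^{-G^2/2}-|\rho_G|^2\big)
=\overline{\langle|\nabla\zeta|^2\rangle}-v=o(n^2).
\]
All terms are nonnegative and $G^2>2$, which proves the first part of
eq.~\ref{sharp}.

For the second part, let $Q_\psi$ have the kernel
${\rm Re}[\psi^*(\vec r)P(\vec r,\vec r\,')\psi(\vec r\,')]/n$. Then
$\|P\eta\psi\|^2=n(\eta,Q_\psi\eta)$ for real $\eta$. The mean
$Q=\langle Q_\psi\rangle$ is nonnegative, has trace $N$, and has a kernel
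bounded by $Ce^{-|\vec r-\vec r\,'|^2/4}$. The estimates on $D$ imply
\[
\Delta\equiv\frac1N\Big\langle\iint|Q_\psi-Q|+\int|\zeta|/n\Big\rangle\to0 .
\]
Fix $\delta>0$ and a polynomial $W$ in $Q$, with fixed coefficients, such that
$W\ge0$ and $0\le(Q+\delta)^{-1/2}-W\le\delta$. It is a multiple of the identity
plus a bounded, uniformly integrable kernel. Let $\tau$ be $\zeta$ clipped at
$\pm\omega n^{1/4}$, and let $\theta$ be the indicator of the unclipped points.
In eq.~\ref{unc} take $Y=P\eta\psi$ with $\eta=W\tau/(2\sqrt n)$. With constants
now depending on $\delta$, we have $|\eta|\le C\omega n^{-1/4}$. Since
$WQW\le1$,
\[
N^{-1}\langle\|Y\|^2\rangle\le v/4+C\omega^2\Delta\sqrt n .
\]
Differentiation gives
\[
{\rm Re\,div}\,Y=\tfrac12\sqrt n\;{\rm tr}(W\theta Q_\psi)+\int\eta .
\]
Replacing $Q_\psi$ by $Q$ changes the mean trace by at most $CN\Delta$.
Replacing $\theta$ by $1$ then changes it by at most $CN/\omega^2$, by
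Chebyshev's inequality. Let $\omega\to\infty$ so slowly that
$\omega^2\Delta\to0$ and $\omega\le n^{1/4}$. We obtain
\[
K+\frac v4\ge\frac{\sqrt n}2
\Big(\frac1N\,{\rm tr}\frac{Q}{\sqrt{Q+\delta}}-\delta-o(1)\Big).
\]
The function $s/\sqrt{s+\delta}$ is concave and at least $\sqrt s-\sqrt\delta$.
Moreover, $Q$ is a convex combination, with weights $a_q$, of operators whose
nonzero eigenvalues are those of $R$. The trace is therefore at least
${\rm tr}\sqrt R-2N\sqrt\delta$. Letting $\delta\to0$ completes the proof of
eq.~\ref{sharp}.

A Gaussian state attains this bound. Let it have mean $\sqrt{n_0}\,\varphi$ and
real covariance matrix $\Sigma=(R+\delta)^{-1/2}/(4\sqrt{n_0})$. Its density
$\rho=n_0|\varphi|^2+O(n_0^{-1/2})$ is periodic, and
\begin{equation}
K+\frac v4=\frac1N{\rm tr}\Big(\frac{\Sigma^{-1}}{16}+n_0R\Sigma\Big)+O(n_0^{-1})
\le\frac{\sqrt{n_0}}{2N}\,{\rm tr}\sqrt{R+\delta}+O(n_0^{-1}). \label{gauss}
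\end{equation}

We can now locate the jump. Put $g=-\lambda\epsilon^{1/3}$ with
$0\le\lambda\le2$, and $n=\tilde n\epsilon^{-2/3}$. Below, $o(1)$ refers to
$\epsilon\to0$ and $N\to\infty$ in any manner. A centered Gaussian of unit
variance shows that $f_H\le1$. Every minimizer of eq.~\ref{fH} therefore has
$v+\epsilon n^2\le4+4|g|n$. Thus $\tilde n$ is bounded, and $v=O(\sqrt n)$ when
$n$ is large. H\"older's inequality gives
$\overline{\sqrt\rho}\ge\sqrt{n/\beta_A}$, so eq.~\ref{rough} implies
$(0.46-|g|\sqrt n)\sqrt n\le2$. According as $|g|\sqrt n$ is below or above
$0.2$, we find
\begin{equation}
\text{either}\quad n\le60\qquad\text{or}\qquad n\ge0.01\,\epsilon^{-2/3}.
\label{gap}
\end{equation}
For small $\epsilon$ there is a forbidden interval of densities, independent of
$N$. We call the two alternatives dilute and dense.

A dilute minimizer has $\epsilon^{1/3}f_H=o(1)$. By eq.~\ref{sharp}, a dense
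one has
\[
\epsilon^{1/3}f_H\ge\Phi(\tilde n)-o(1),\qquad
\Phi(\tilde n)=A\sqrt{\tilde n}-\lambda\tilde n+\beta_A\tilde n^2/4 .
\]
Eq.~\ref{gauss} gives $\epsilon^{1/3}f_H\le\min\Phi+o(1)$. The ratio
$\Phi/\tilde n$ has a unique minimum at $\tilde n_c=(2A/\beta_A)^{2/3}$, where
it equals $\lambda_c-\lambda$ with $\lambda_c=3\beta_A\tilde n_c/4<1$.
Minimizers are thus dilute for $\lambda<\lambda_c-o(1)$ and dense for
$\lambda>\lambda_c+o(1)$. Since $f_H$ is concave in $g$, its slope $n$ is
monotonic, and crosses the forbidden interval at a single point. On the dense
side of that point $\Phi(\tilde n)\le o(1)$, which forces
$\tilde n\to\tilde n_c$. The jump is bounded below independently of $N$, so
every thermodynamic limit of $f_H$ has a kink.

This is our second result: {\em for $\kappa$ sufficiently close to $1/\sqrt2$
and periodic induction, the model \ref{S} has a first order transition into a
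triangular crystal. At fixed $H$ it lies on the line \ref{line} with}
\begin{equation}
c=\frac{3\sqrt3}4\,A\,\sqrt{\beta_A\Big(1-\frac1{2\kappa^2}\Big)}\;(1+o(1)),
\label{main2}
\end{equation}
where $A$ is given by eq.~\ref{A}. The coefficient of $\sqrt\epsilon$ lies
between $0.78$ and $0.90$. The usual rule for finite $\kappa$ multiplies the
whole quartic term by $\epsilon$ and would give $c\propto\epsilon$. That rule
lets the field follow every fluctuation, and so describes the opposite limit
of anisotropy.

The assumed periodicity has a limited effect on the position of the line. For
arbitrary $b$, eq.~\ref{rough} and
$\frac12\sqrt\rho+\frac14\epsilon\rho^2\ge\frac34\epsilon^{1/3}\rho$ give
$f_H\ge(\frac34-\lambda)\epsilon^{1/3}n-1$. Hence $\tilde n\to0$ for
$\lambda<3/4$. For $\lambda>\lambda_c$, eq.~\ref{gauss} and $f_H\ge gn$ keep
$\tilde n$ away from zero. For small $\epsilon$ the dense phase therefore
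appears between $c=0.64\sqrt\epsilon$ and $c=0.90\sqrt\epsilon$, whatever its
structure.

The other quantities at the first order transition follow at once. The
magnetization is given by $4\pi M=-H_{c2}(0)w\sigma n/2$, so
\begin{equation}
4\pi|\Delta M|=\frac23\,\frac{H_{c2}(T)-H}{(2\kappa^2-1)\beta_A}\,(1+o(1)).
\end{equation}
This is two thirds of Abrikosov's magnetization, and it fixes the latent heat
through the Clausius-Clapeyron relation. By eq.~\ref{sharp}, the Debye-Waller
factor $m^2/[(\beta_A-1)n^2]$ of the crystal at melting tends to one. For
general $\kappa$, eq.~\ref{DW} bounds this factor from below, and the bound
exceeds $0.97$ far below the line.

Finally, we state what has not been achieved. Eq.~\ref{main1} gives $c\le4.4$
at $\kappa=1$, but only $c\le141$ at $\kappa=50$, so it does not sharpen the
numerical estimates for YBCO. The mean-field treatment of the induction is
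essential, and freezing at $\kappa=\infty$, or with a fully fluctuating field,
remains unproved. For general $\kappa$ we have not determined the order of the
transition or the symmetry of the modulated state, nor excluded reentrance
below the upper bound in eq.~\ref{main1}. Near $\kappa=1/\sqrt2$ the modulation
of the dilute phase is negligible beside that of the crystal, but we have not
shown that it is exactly zero.

In conclusion, once the average induction is determined self-consistently, the
freezing line of the 3D LLL theory can be established without an ansatz or a
melting criterion. It exists for every finite $\kappa>1/\sqrt2$ and obeys the
bounds \ref{main1} and \ref{large}. Near $\kappa=1/\sqrt2$, for periodic
induction, the crystal forms through a first order transition whose line is
given by eq.~\ref{main2}.

\end{document}
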